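\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Zero-Cycles on Cubic Hypersurfaces with an Automorphism of Prime Order}
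\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Chow group of zero-cycles of cubic hypersurfaces with symmetry. It is an open problem to decide which smooth cubic hypersurfaces admit an integral decomposition of the diagonal, and the very general cubic threefold is known not to. In this paper, we prove that every smooth complex cubic hypersurface of dimension at least $2$ with an automorphism of prime order $p\ge5$ admits one. The same holds over an arbitrary field for cubics with a nontrivial action of $\mu_p$, and in that generality it fails for $p=2$ and $p=3$. We also show that the sixth power of any automorphism of a smooth cubic containing a line acts trivially on zero-cycles. As a consequence, a smooth complex cubic of dimension at least $2$ without a decomposition of the diagonal has a solvable automorphism group.
\end{abstract}

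\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item $V$ is a vector space of dimension $n+2$ over a field $k$, with $n\ge2$, and $X=Z(F)\subset\PP(V)$ is the smooth hypersurface defined by a cubic form $F$. A nonzero vector and the corresponding point of $\PP(V)$ are denoted by the same letter.
\item We write $dF_x(y)$ for the coefficient of $t$ in $F(x+ty)$. Thus
\[
F(\alpha x+\beta y)=\alpha^3F(x)+\alpha^2\beta\,dF_x(y)+\alpha\beta^2\,dF_y(x)+\beta^3F(y).
\]
\item For a field $L\supset k$, we write $A_0(X_L)$ for the kernel of $\deg\colon\CH_0(X_L)\to\ZZ$. For a finite extension $L'/L$, we write $N_{L'/L}\colon A_0(X_{L'})\to A_0(X_L)$ for the push-forward.
\item A linear action of the group scheme $\mu_m$ on $V$ is the same as a grading $V=\bigoplus_{i\in\ZZ/m}V_i$. Vectors of $V_i$, and coordinates on $V_i$, are said to have weight $i$. The form $F$ is invariant if the weights in each of its monomials add up to $0$ in $\ZZ/m$.
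\end{enumerate}

\section{Introduction}
\label{section: introduction}

Cubic hypersurfaces are a central test case for rationality questions. Over $\CC$, every smooth cubic of dimension at least $2$ is unirational, while Clemens--Griffiths \cite{CG72} showed that no smooth cubic threefold is rational. Much of what is known about stable rationality comes from zero-cycles. A stably rational smooth projective variety is \emph{universally $\CH_0$-trivial}: its Chow group of zero-cycles is $\ZZ$ over every field extension. Equivalently, it admits an integral decomposition of the diagonal. Very general hypersurfaces of degree at least $4$ do not have this property, by Hotchkiss \cite{Hot26} and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ26}. Neither does the very general cubic threefold, by Engel--de Gaay Fortman--Schreieder \cite{EGFS25}.

In \cite{Voi17}, Voisin took up the problem of deciding which smooth cubic hypersurfaces are universally $\CH_0$-trivial. Her results and those of Colliot-Th\'el\`ene \cite{CT17} give the following.

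\begin{thm}[Voisin, Colliot-Th\'el\`ene]
\label{theorem: known}
Let $X=Z(F)$ be a smooth complex cubic hypersurface of dimension $n\ge2$.
\begin{enumerate}
\item If $n=3$, then $X$ is universally $\CH_0$-trivial if and only if the minimal class $\theta^4/4!$ of its intermediate Jacobian is algebraic.
\item If $n=4$ and $X$ is special of discriminant not divisible by $4$, then $X$ is universally $\CH_0$-trivial.
\item If $F$ is a sum of forms in disjoint sets of at most three variables, then $X$ is universally $\CH_0$-trivial.
\end{enumerate}
\end{thm}

Further examples are the classical rational cubics of even dimension, the cubic threefolds of Yang--Yu--Zhu \cite{YYZ25} with unirational parametrizations of coprime degrees, and the stably rational cubics of Tschinkel--Zhang \cite{TZ26}.

A natural place to look for more is the locus of cubics with a nontrivial automorphism. It is the union of the families with an automorphism of prime order $p$, which were studied by Gonz\'alez-Aguilera--Liendo \cite{GAL11}. Every prime $p$ occurs once $n$ is large enough. In low dimension these families can be approached through their periods. Billi--Grossi--Marquand \cite{BGM25} proved that cubic fourfolds with a symplectic automorphism of odd prime order are rational, and van Geemen--Yamauchi \cite{vGY16} decomposed the intermediate Jacobian of a cubic threefold with an automorphism of order $5$ up to isogeny.

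Such arguments are not available in higher dimension or over non-closed fields. In this paper, we settle the problem for all families with $p\ge5$, in every dimension. Our main theorem is proved in \S\ref{section: mu_p}.

\begin{thm}
\label{theorem: main}
Let $X$ be a smooth complex cubic hypersurface of dimension $n\ge2$. If $X$ has an automorphism of prime order $p\ge5$, then $X$ is universally $\CH_0$-trivial.
\end{thm}

No condition is imposed on the eigenvalues of the automorphism. The theorem is a special case of the following statement, in which the ground field is arbitrary.

\begin{thm}
\label{theorem: any field}
Let $k$ be a field and let $p\ge5$ be a prime. Let $X=Z(F)\subset\PP(V)$ be a smooth cubic hypersurface of dimension $n\ge2$ over $k$. Assume one of the following:
\begin{enumerate}
\item $F$ is invariant under a nontrivial linear action of $\mu_p$ on $V$;
\item $k$ contains a primitive $p$-th root of unity, and $X$ has a $k$-automorphism of order $p$.
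\end{enumerate}
Then $\deg\colon\CH_0(X_L)\to\ZZ$ is an isomorphism for every field $L\supset k$.
\end{thm}

The proof intersects $X$ with two rational curves of the ambient space through a given point $x$. The first is the resolvent curve $\lambda\mapsto(\lambda-g)^{-1}x$ of an automorphism $g$. It yields a quadratic equation for the action of $g$ on the class of $x$, and hence the following result.

\begin{thm}[= Theorem \ref{theorem: sixth power}]
If a smooth cubic hypersurface $X$ of dimension $n\ge 2$ contains a line over $k$, then for every $L\supset k$ and every automorphism $g$ of $X_L$, the power $g^6$ acts trivially on $\CH_0(X_L)$.
\end{thm}

The second curve is the orbit of $x$ under a one-parameter subgroup containing $\mu_p$. We choose the subgroup so that the monomials of $F$ have only two distinct weights. Away from its two ends, the orbit then either lies in $X$ or meets $X$ exactly in $\mu_p\cdot x$. The same choice has another consequence.

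\begin{prop}[= Proposition \ref{proposition: quotient}]
If $F$ is invariant under a nontrivial linear action of $\mu_m$ with $3\nmid m$, then $X/\mu_m$ is rational over $k$.
\end{prop}

Theorem \ref{theorem: main} restricts the symmetries of any cubic that can be shown to be stably irrational by means of zero-cycles.

\begin{cor}[= Corollary \ref{corollary: solvable}]
If a smooth complex cubic hypersurface $X$ of dimension $n\ge2$ is not universally $\CH_0$-trivial, then $\Aut(X)$ has order $2^a3^b$. In particular, it is solvable.
\end{cor}

It also produces large families. The moduli space of cubic $n$-folds has dimension $\binom{n+2}{3}$, and the cubics in Theorem \ref{theorem: known}(3) depend on at most $(n+2)/3$ moduli. By Proposition \ref{proposition: family}, the cubics in Theorem \ref{theorem: main} include a family with $\binom{n-2}{3}+2(n-2)$ moduli.

\begin{rmk}
Theorem \ref{theorem: any field} is false for $p=2$ and $p=3$, and the root of unity in (2) cannot be dispensed with; see \S\ref{subsection: counterexamples}. These counterexamples are defined over non-closed fields. We do not decide the cases $p=2,3$ over $\CC$, nor whether the cubics in Theorem \ref{theorem: main} are stably rational.
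\end{rmk}

\begin{rmk}
The chord construction on a cubic is classical \cite{Man86}, and so is the use of auxiliary rational curves to move closed points, see Coray \cite{Cor76}. Voisin's proofs in \cite{Voi17} rest on the chord construction as well, through the Hilbert square. Monomial changes of variables were used in \cite{YYZ25} to prove the rationality of certain quotients of cubics.
\end{rmk}

\section{Preliminary: Zero-Cycles on Cubic Hypersurfaces}
\label{section: preliminary}

\subsection{Universal Triviality of $\CH_0$}

\begin{defn}
A smooth projective geometrically integral variety $Y$ over $k$ is \emph{universally $\CH_0$-trivial} if $\deg\colon\CH_0(Y_L)\to\ZZ$ is an isomorphism for every field $L\supset k$.
\end{defn}

The following result of Merkurjev \cite{Mer08} and Auel--Colliot-Th\'el\`ene--Parimala \cite[\S1]{ACTP17} relates this definition to the diagonal. It is not used in the proof of Theorem \ref{theorem: any field}.

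\begin{thm}
\label{theorem: diagonal}
The variety $Y$ is universally $\CH_0$-trivial if and only if
\[
[\Delta_Y]=[Y\times z]+Z\quad\text{in }\CH_{\dim Y}(Y\times Y),
\]
where $z$ is a zero-cycle of degree $1$ and $Z$ is supported on $D\times Y$ for a proper closed subset $D\subset Y$. If this holds and $k=\CC$, then $H^i_{\mathrm{nr}}(Y,\QQ/\ZZ)=0$ for all $i>0$.
\end{thm}

It will be enough to work with rational points over varying fields.

\begin{lem}
\label{lemma: generators}
Let $o\in X(k)$ and $L\supset k$. Then $A_0(X_L)$ is generated by the classes $N_{L'/L}([x]-[o])$, where $L'/L$ is finite and $x\in X(L')$.
\end{lem}

\begin{proof}
The group is generated by the classes $[Q]-\deg(Q)[o]$ for closed points $Q\in X_L$. Take for $L'$ the residue field of $Q$ and for $x$ the tautological $L'$-point.
\end{proof}

\subsection{Relations Coming from Rational Curves}
\label{subsection: relations}

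In this subsection and in \S\ref{section: action}, we assume that $X$ contains a line $\ell$ defined over $k$. Fix $o\in\ell(k)$. For $L\supset k$ and $x\in X(L)$, put
\[
\cl{x}=[x]-[o]\in A_0(X_L).
\]
For a closed point $P\in\PP^1_L$, we denote its residue field by $L_P$ and abbreviate $N_{L_P/L}$ to $N_P$.

\begin{lem}
\label{lemma: curve}
Let $\gamma\colon\PP^1_L\to\PP(V)_L$ be a morphism whose image is not contained in $X_L$. Write $\gamma^*X=\sum n_PP$, and regard $\gamma(P)$ as a point of $X(L_P)$ when $n_P>0$. Then
\[
\sum n_P\,N_P\cl{\gamma(P)}=0\quad\text{in }A_0(X_L).
\]
\end{lem}

\begin{proof}
Intersection with the Cartier divisor $X$ defines a homomorphism
\[
\iota^*\colon\CH_1(\PP(V)_L)\to\CH_0(X_L),
\]
see \cite[\S2.6]{Ful98}. We have $\iota^*[\ell]=c_1(\mathcal O(3))\cap[\ell]=3[o]$. By the projection formula, $\iota^*\gamma_*[\PP^1_L]=\gamma_*(\sum n_PP)$. If $e=\deg\gamma^*\mathcal O(1)$, then $\gamma_*[\PP^1_L]=e[\ell]$, and so $\gamma_*(\sum n_PP)=3e[o]$. Since $\sum n_P[L_P:L]=3e$, the lemma follows.
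\end{proof}

The next lemma is standard; compare \cite[\S2]{ACTP17}. We include a proof valid in all characteristics.

\begin{lem}
\label{lemma: chords}
Let $L\supset k$ be a field.
\begin{enumerate}
\item The group $A_0(X_L)$ is killed by $2$.
\item If $x\in X(L)$ lies on a line of $X_L$ defined over $L$, then $\cl{x}=0$.
\item If $x,y,z\in X(L)$ are distinct and collinear, then $\cl{x}+\cl{y}+\cl{z}=0$.
\item If $x,y\in X(L)$ are distinct and $dF_x(y)=0$, then $\cl{y}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lemma: generators}, it suffices to show $2\cl{x}=0$ for every $L$ and every $x\in X(L)$. Points of $\ell(L)$ have class zero, so assume $x\notin\ell$. On the plane spanned by $x$ and $\ell$ we have $F=hq$, where $h$ is a linear equation of $\ell$ and $q$ is a quadratic form, possibly zero. Here $h(x)\ne0$ and $q(x)=0$. The linear form $dq_x$ vanishes at some $y\in\ell(L)$, and then
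\[
F(\alpha x+\beta y)=h(x)q(y)\,\alpha\beta^2.
\]
If $q(y)=0$, the line through $x$ and $y$ lies in $X_L$, so $\cl{x}=\cl{y}=0$. Otherwise Lemma \ref{lemma: curve} gives $2\cl{x}+\cl{y}=0$, and $\cl{y}=0$.

(2) Let $\ell'$ be the line. Applying $\iota^*$ to $[\ell']=[\ell]$ gives $3\cl{x}=0$. Now use (1).

(3) If the line through the three points lies in $X_L$, use (2). Otherwise it meets $X$ in $x+y+z$, and Lemma \ref{lemma: curve} applies.

(4) We have $F(\alpha x+\beta y)=\alpha\beta^2\,dF_y(x)$. If this vanishes identically, use (2). Otherwise $2\cl{x}+\cl{y}=0$ by Lemma \ref{lemma: curve}, and we use (1).
\end{proof}

\section{Action of Automorphisms on Zero-Cycles}
\label{section: action}

In this section, we show that an automorphism satisfies a quadratic equation on the class of every point. We keep the assumptions of \S\ref{subsection: relations}.

Every automorphism of $X_L$ is linear. Indeed, $-K_X=\mathcal O_X(n-1)$ with $n\ge 2$, and the Picard group of $X_L$ is torsion-free, so the class of $\mathcal O_X(1)$ is preserved. We may therefore represent the automorphism by $g\in\GL(V_L)$ with $F\circ g=cF$ for some $c\in L^\times$. It acts on $A_0(X_{L'})$ for all $L'\supset L$, and this action commutes with push-forward. The point $go$ lies on the line $g\ell$, so Lemma \ref{lemma: chords}(2) gives
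\[
g\cl{x}=\cl{gx}-\cl{go}=\cl{gx}.
\]

\subsection{The Resolvent Curve}
\label{subsection: resolvent}

Let $x\in X(L)$ be a point which is not fixed by $g$. Let $\varphi\in L[T]$ be the monic polynomial of least degree $r$ with $\varphi(g)x=0$. Then $\varphi(0)\ne0$, because $g$ is invertible. Write
\[
\varphi(\lambda)-\varphi(T)=(\lambda-T)\,\psi(\lambda,T),\qquad y(\lambda)=\psi(\lambda,g)\,x.
\]
The vector $y(\lambda)$ depends polynomially on $\lambda$ and satisfies
\begin{equation}
\label{equation: resolvent}
(\lambda-g)\,y(\lambda)=\varphi(\lambda)\,x.
\end{equation}
The polynomial $\psi$ is monic of degree $r-1$ in $T$, and $x,gx,\dots,g^{r-1}x$ are linearly independent. Hence $y(\lambda)\ne0$ for every $\lambda$ in every extension of $L$. We let $\gamma\colon\PP^1_L\to\PP(V)_L$ be the morphism extending $\lambda\mapsto y(\lambda)$.

\begin{lem}
\label{lemma: ends}
Assume that $dF_x(gx)\ne0$ and $dF_x(g^{-1}x)\ne0$. Then $\gamma(\infty)=x$ and $\gamma(0)=g^{-1}x$. The image of $\gamma$ is not contained in $X_L$, and both $0$ and $\infty$ have multiplicity one in $\gamma^*X$.
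\end{lem}

\begin{proof}
By \eqref{equation: resolvent}, near $\infty$ the map $\gamma$ is represented by
\[
(1-\lambda^{-1}g)^{-1}x=x+\lambda^{-1}gx+O(\lambda^{-2}).
\]
The value of $F$ on this vector is $\lambda^{-1}dF_x(gx)+O(\lambda^{-2})$. Near $0$ the map $\gamma$ is represented by
\[
(g-\lambda)^{-1}x=g^{-1}\bigl(x+\lambda g^{-1}x+O(\lambda^2)\bigr).
\]
The value of $F$ on this vector is $c^{-1}\lambda\,dF_x(g^{-1}x)+O(\lambda^2)$.
\end{proof}

The remaining points of $\gamma^*X$ are either fixed by $g$, or span with their image under $g$ a chord through $x$.

\begin{lem}
\label{lemma: middle}
Let $P\ne0,\infty$ be a closed point of $\PP^1_L$ with $\gamma(P)\in X(L_P)$, and let $\lambda_P\in L_P^\times$ be its coordinate. Then in $A_0(X_{L_P})$ we have
\[
(1+g)\cl{\gamma(P)}=
\begin{cases}
0&\text{if }\varphi(\lambda_P)=0,\\
\cl{x}&\text{if }\varphi(\lambda_P)\ne0.
\end{cases}
\]
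\end{lem}

\begin{proof}
Put $y=y(\lambda_P)$. If $\varphi(\lambda_P)=0$, then $gy=\lambda_Py$ by \eqref{equation: resolvent}, so $(1+g)\cl{y}=2\cl{y}=0$.

Suppose $\varphi(\lambda_P)\ne0$. Then $x$ is a nonzero multiple of $\lambda_Py-gy$. If $y$ and $gy$ were proportional, then $x$ would be proportional to $y$ and thus fixed by $g$. So they are independent. Since $\lambda_P\ne0$, the points $y$, $gy$ and $x$ are distinct. They are collinear and lie on $X$, and we conclude by Lemma \ref{lemma: chords}(1) and (3).
\end{proof}

\subsection{A Quadratic Relation}

\begin{prop}
\label{proposition: quadratic}
For every $x\in X(L)$ there is $\epsilon\in\{0,1\}$ such that
\[
(g^2+\epsilon g+1)\cl{x}=0.
\]
\end{prop}

\begin{proof}
If $g$ fixes $x$, take $\epsilon=0$ and use Lemma \ref{lemma: chords}(1). So assume that $g$ does not fix $x$. If $dF_x(gx)=0$ or $dF_x(g^{-1}x)=0$, then Lemma \ref{lemma: chords}(4) gives $g\cl{x}=0$ or $g^{-1}\cl{x}=0$. In either case $\cl{x}=0$, and there is nothing to prove.

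In the remaining case, Lemmas \ref{lemma: curve} and \ref{lemma: ends} give
\[
\cl{x}+g^{-1}\cl{x}+\sum_{P\ne0,\infty}n_P\,N_P\cl{\gamma(P)}=0.
\]
Apply $1+g$. By Lemma \ref{lemma: middle} and the equality $N_P\cl{x}=[L_P:L]\cl{x}$, we obtain
\[
(1+g)(1+g^{-1})\cl{x}+e\cl{x}=0,\qquad e=\sum_{\substack{P\ne0,\infty\\ \varphi(\lambda_P)\ne0}}n_P[L_P:L].
\]
Since $2\cl{x}=0$, this reads $(g+g^{-1}+e)\cl{x}=0$. Multiply by $g$ and take $\epsilon\equiv e \pmod 2$.
\end{proof}

\begin{thm}
\label{theorem: sixth power}
Suppose that $X$ contains a line over $k$. For every $L\supset k$ and every automorphism $g$ of $X_L$, the power $g^6$ acts trivially on $\CH_0(X_L)$.
\end{thm}

\begin{proof}
In $\FF_2[T]$ we have $T^6-1=(T^2+1)(T^2+T+1)^2$. Proposition \ref{proposition: quadratic} therefore shows that $g^6\cl{x}=\cl{x}$ for all $L'\supset L$ and all $x\in X(L')$. By Lemma \ref{lemma: generators}, $g^6$ is the identity on $A_0(X_L)$. It also fixes $[o]$, since $\cl{go}=0$.
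\end{proof}

\section{Zero-Cycles on Cubic Hypersurfaces Admitting $\mu_p$-Action}
\label{section: mu_p}

This section contains the proof of Theorem \ref{theorem: any field}. Theorem \ref{theorem: main} is its case (2) with $k=\CC$. Throughout, $p\ge5$ is a prime.

\subsection{Weights and Lines}

We begin by reducing case (2) to case (1).

\begin{lem}
\label{lemma: lifting}
Suppose that $k$ contains a primitive $p$-th root of unity $\zeta$ and that $X$ has a $k$-automorphism of order $p$. Then $F$ is invariant under a nontrivial linear action of $\mu_p$ on $V$.
\end{lem}

\begin{proof}
Represent the automorphism by $g\in\GL(V)$, as at the beginning of \S\ref{section: action}. Then $F\circ g=cF$ and $g^p=u\cdot\mathrm{Id}$, where $c,u\in k^\times$ and $c^p=u^3$. Choose integers $\alpha,\beta$ with $3\alpha+p\beta=1$ and put $b=c^\alpha u^\beta$. Then $b^3=c$ and $b^p=u$. Hence $b^{-1}g$ has order $p$ and preserves $F$. Let $V_i$ be its $\zeta^i$-eigenspace.
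\end{proof}

For the rest of this subsection, $F$ is invariant for a grading $V=\bigoplus_{i\in\ZZ/p}V_i$ with $V\ne V_0$. We call a point of $\PP(V)(L)$ \emph{homogeneous} if it lies in some $\PP(V_i)$.

\begin{lem}
\label{lemma: lines}
The cubic $X$ contains a line over $k$. Moreover, for every $L\supset k$, every homogeneous point of $X(L)$ lies on a line of $X_L$ defined over $L$.
\end{lem}

\begin{proof}
Let $i\ne0$ be such that $V_i\ne0$, and let $v\in V_i$ be nonzero. Since $3i\ne0$, we have $F(v)=0$. By invariance, $dF_v$ vanishes on $V_j$ unless $2i+j=0$. As $X$ is smooth at $v$, it follows that $V_{-2i}\ne0$. The same argument then gives $V_{4i}\ne0$, and we have $4i\ne i$.

A cubic monomial on $V_i\oplus V_{4i}$ has weight $3i$, $6i$, $9i$ or $12i$. None of these is zero, because $p\ge5$. So $X$ contains the linear space $\PP(V_i\oplus V_{4i})$, which has positive dimension. This proves the first assertion, and the second for points of nonzero weight.

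Now let $x\in X(L)$ have weight $0$, and take $v$ as above. The weights $i$ and $2i$ are nonzero, so $dF_x(v)=dF_v(x)=0$. Hence the line through $x$ and $v$ lies in $X_L$.
\end{proof}

In particular, the results of \S\ref{subsection: relations} and \S\ref{section: action} apply to $X$.

\subsection{A One-Parameter Subgroup}
\label{subsection: one-parameter}

In this subsection, $m\ge2$ is any integer prime to $3$, and $F$ is invariant for a grading $V=\bigoplus_{i\in\ZZ/m}V_i$. The open interval $(-m/3,\,2m/3)$ has length $m$, and its endpoints are not integers. So each $i\in\ZZ/m$ has a unique representative $w_i\in\ZZ$ with
\begin{equation}
\label{equation: interval}
-\frac m3<w_i<\frac{2m}{3}.
\end{equation}
For $x=\sum x_i$ with $x_i\in V_i$, put $t\cdot x=\sum t^{w_i}x_i$. This is an action of $\Gm$ on $V$ which extends the action of $\mu_m$.

\begin{lem}
\label{lemma: two weights}
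There are cubic forms $A$ and $B$ such that $F(t\cdot x)=A(x)+t^mB(x)$.
\end{lem}

\begin{proof}
A monomial of $F$ is multiplied by $t^w$, where $w$ is a sum of three of the $w_i$. By invariance, $m$ divides $w$. By \eqref{equation: interval}, we have $-m<w<2m$. Hence $w=0$ or $w=m$.
\end{proof}

Table \ref{table: weights} shows the two smallest cases of interest, with one variable $x_i$ of each weight $i$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|p{4.6cm}|p{4.2cm}|}
\hline
$m$ & $(w_0,\dots,w_{m-1})$ & Monomials allowed in $A$ & Monomials allowed in $B$\\
\hline
$5$ & $(0,1,2,3,-1)$ & $x_0^3$, $x_0x_1x_4$, $x_4^2x_2$ & $x_0x_2x_3$, $x_1^2x_3$, $x_2^2x_1$, $x_3^2x_4$\\
\hline
$7$ & $(0,1,2,3,4,-2,-1)$ & $x_0^3$, $x_0x_1x_6$, $x_0x_2x_5$, $x_1^2x_5$, $x_5^2x_4$, $x_6^2x_2$, $x_3x_5x_6$ & $x_0x_3x_4$, $x_2^2x_3$, $x_3^2x_1$, $x_4^2x_6$, $x_1x_2x_4$\\
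\hline
\end{tabular}
\medskip
\caption{The decomposition $F=A+B$}
\label{table: weights}
\end{table}

\subsection{Proof of Theorem \ref{theorem: any field}}

By Lemma \ref{lemma: lifting}, we may assume that we are in case (1). By Lemma \ref{lemma: lines}, $X$ contains a line over $k$, so the degree map is surjective. By Lemma \ref{lemma: generators}, it remains to show that $\cl{x}=0$ for every $L\supset k$ and every $x\in X(L)$.

Lemmas \ref{lemma: lines} and \ref{lemma: chords}(2) show that
\begin{equation}
\label{equation: homogeneous}
\cl{y}=0\quad\text{for every homogeneous point }y\in X(L).
\end{equation}
So assume that $x$ is not homogeneous. Take $m=p$ in \S\ref{subsection: one-parameter}, and let $\delta\colon\PP^1_L\to\PP(V)_L$ be the morphism extending $t\mapsto t\cdot x$. Then $\delta(1)=x$. The points $\delta(0)$ and $\delta(\infty)$ are the nonzero components $x_i$ with the smallest and the largest $w_i$, so they are homogeneous. Since $A(x)+B(x)=F(x)=0$, Lemma \ref{lemma: two weights} gives
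\[
F(t\cdot x)=(t^p-1)\,B(x).
\]

If $B(x)=0$, then $\delta$ maps $\PP^1_L$ into $X_L$. Hence $\cl{x}=\cl{\delta(0)}=0$ by \eqref{equation: homogeneous}.

Suppose that $B(x)\ne0$. Away from $0$ and $\infty$, the divisor $\delta^*X$ is the zero divisor $\sum n_PP$ of $t^p-1$. By \eqref{equation: homogeneous}, the points $0$ and $\infty$ contribute nothing to the relation of Lemma \ref{lemma: curve}. Writing $\zeta_P\in\mu_p(L_P)$ for the coordinate of $P$, we get
\begin{equation}
\label{equation: orbit}
\sum n_P\,N_P\cl{\zeta_P\cdot x}=0.
\end{equation}
The element $\zeta_P$ defines an automorphism $g_P$ of $X_{L_P}$ with $g_P^p=1$. By Theorem \ref{theorem: sixth power}, $g_P^6$ acts trivially on $\CH_0(X_{L_P})$. Since $p$ is prime to $6$, so does $g_P$. Thus $\cl{\zeta_P\cdot x}=\cl{x}$ in $A_0(X_{L_P})$, and \eqref{equation: orbit} becomes
\[
0=\sum n_P[L_P:L]\,\cl{x}=p\,\cl{x}.
\]
As $p$ is odd and $2\cl{x}=0$, we conclude that $\cl{x}=0$. This proves Theorem \ref{theorem: any field}, and with it Theorem \ref{theorem: main}. \qed

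\section{Geometric Consequences and Counterexamples}
\label{section: consequences}

In this section, we use the theorem of Matsumura--Monsky \cite{MM64} that a smooth hypersurface of degree at least $3$ and dimension at least $2$ has only finitely many linear automorphisms.

\subsection{Automorphism Groups and Moduli}

\begin{cor}
\label{corollary: solvable}
Let $X$ be a smooth complex cubic hypersurface of dimension $n\ge2$. If $X$ is not universally $\CH_0$-trivial, then $\Aut(X)$ has order $2^a3^b$ and is solvable. This applies in particular if $H^i_{\mathrm{nr}}(X,\QQ/\ZZ)\ne0$ for some $i>0$.
\end{cor}

\begin{proof}
By Theorem \ref{theorem: main} and Cauchy's theorem, no prime $p\ge5$ divides the order of $\Aut(X)$. Solvability is then Burnside's theorem. The last assertion follows from Theorem \ref{theorem: diagonal}.
\end{proof}

For $n=3$, Theorems \ref{theorem: main} and \ref{theorem: known}(1) show that the minimal class is algebraic on the intermediate Jacobian of every smooth cubic threefold with an automorphism of order $5$ or $11$. The threefolds with an automorphism of order $5$ are the first case of the following series.

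\begin{prop}
\label{proposition: family}
For $n\ge3$, the moduli space of smooth complex cubic $n$-folds contains an irreducible constructible subset of dimension $\binom{n-2}{3}+2(n-2)$ whose points are all universally $\CH_0$-trivial.
\end{prop}

\begin{proof}
Put $r=n-2$. Let $g$ be a diagonal matrix of order $5$ for which the variables $z_1,\dots,z_r$ have weight $0$ and $x_i$ has weight $i$, for $1\le i\le4$. The invariant cubic forms are
\[
f(z)+a(z)x_1x_4+b(z)x_2x_3+c_1x_1^2x_3+c_2x_2^2x_1+c_3x_3^2x_4+c_4x_4^2x_2,
\]
with $f$ cubic and $a,b$ linear. They form a vector space of dimension $\binom{r+2}{3}+2r+4$. The nonsingular forms are an open subset $U$. It is nonempty: for $a=b=0$, $c_i=1$ and $f=\sum z_j^3$, we get the sum of a Fermat form and the equation of the Clebsch cubic surface.

The centralizer of $g$ in $\GL(V)$ is $C=\GL(r,\CC)\times(\CC^\times)^4$, and it acts on $U$ with finite stabilizers. If $F$ and $F\circ h$ both lie in $U$, then $hgh^{-1}$ belongs to the finite stabilizer of $F$. So $h$ lies in one of finitely many cosets of $C$. Thus each fibre of the map from $U$ to the moduli space is a finite union of $C$-orbits, and the image has dimension
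\[
\binom{r+2}{3}+2r+4-(r^2+4)=\binom r3+2r.
\]
Theorem \ref{theorem: main} applies to every point of the image.
\end{proof}

\subsection{Rationality of Cyclic Quotients}

\begin{prop}
\label{proposition: quotient}
Let $k$ be a field and let $m\ge2$ be prime to $3$. If $F$ is invariant under a nontrivial linear action of $\mu_m$ on $V$, then $X/\mu_m$ is rational over $k$.
\end{prop}

\begin{proof}
Write $F=A+B$ as in Lemma \ref{lemma: two weights}. At least two weights occur in $V$, since $V=V_i$ would force $3i=0$ and hence $i=0$. So $\Gm$ acts nontrivially on $\PP(V)$. If $A$ or $B$ were zero, this action would preserve $X$, contradicting \cite{MM64}. Choose a monomial $u_0$ of $A$ and a monomial $u_1$ of $B$.

Let $T\subset\PP(V)$ be the torus where all coordinates are nonzero. Then $T/\mu_m=\Spec k[M]$, where $M$ is the lattice of invariant Laurent monomials of degree zero. It has rank $n+1$. Dividing the $\Gm$-weight by $m$ defines a homomorphism $M\to\ZZ$, which takes the value $1$ on $s=u_1/u_0$. If $M_0$ is its kernel, then $M_0$ has rank $n$ and $k[M]=k[M_0][s^{\pm1}]$.

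We have $F/u_0=\alpha+\beta s$, where $\alpha=A/u_0$ and $\beta=B/u_1$ are nonzero elements of $k[M_0]$. Therefore $(X\cap T)/\mu_m$ is the hypersurface $\alpha+\beta s=0$ in $\Spec k[M]$. It is integral, because $X\cap T$ is. Its open subset $\alpha\beta\ne0$ projects isomorphically onto a nonempty open subset of $\Spec k[M_0]$.
\end{proof}

\subsection{Necessity of the Hypotheses}
\label{subsection: counterexamples}

The following examples are of a standard kind. The first shows that Theorem \ref{theorem: any field} fails for $p=2$, and that for $p\ge5$ the group scheme $\mu_p$ cannot be replaced by the constant group $\ZZ/p$.

\begin{prop}
Let $p$ be a prime and let $n\ge\max(2,p-2)$. There is a smooth cubic $n$-fold $X$ over $\RR$ with an automorphism of order $p$ and with $A_0(X)\ne0$.
\end{prop}

\begin{proof}
In $n+2$ variables, put $s=\sum x_j$ and $q=\sum x_j^2$, and consider
\[
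F_\varepsilon=s\,(s^2-q)+\varepsilon\sum x_j^3.
\]
This form is invariant under a cyclic permutation of $p$ of the variables. It is nonsingular over $\CC$ for all but finitely many $\varepsilon$. The real zero locus of $F_0$ is the disjoint union of the hyperplane $s=0$ and the nonempty quadric $s^2=q$, and $dF_0$ vanishes nowhere on it. So for small $\varepsilon$ the real zero locus of $F_\varepsilon$ has two connected components. On a smooth projective real variety, real points in different components are not rationally equivalent \cite{CTI81}.
\end{proof}

The second example shows that Theorem \ref{theorem: any field} fails for $p=3$.

\begin{prop}
Over $k=\CC((t_0))\cdots((t_{n+1}))$, the smooth cubic $\sum t_jx_j^3=0$ has a nontrivial action of $\mu_3$ and no zero-cycle of degree $1$.
\end{prop}

\begin{proof}
Let $\mu_3$ scale $x_0$. The field $k$ has a henselian valuation $v$ whose value group $\Gamma$ is freely generated by the $v(t_j)$. Let $L/k$ be a finite extension of degree prime to $3$. Its value group $\Gamma_L$ contains $\Gamma$ with index prime to $3$, so the $v(t_j)$ are distinct modulo $3\Gamma_L$. For $x_j\in L$, the nonzero terms $t_jx_j^3$ therefore have distinct valuations and cannot add up to zero. Hence every closed point has degree divisible by $3$.
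\end{proof}

\end{document}
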